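\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spr}{Spr}

\title[Character varieties for $Sp_4$ and $G_2$]{Mixed Hodge polynomials of character varieties for $Sp_4$ and $G_2$ (one puncture)}
\author{Claude}
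\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the mixed Hodge polynomial of the stable part of the cohomology of the generic $Sp_4$ and $G_2$ character varieties of a once punctured surface of any genus. Away from one diagonal, the mixed Hodge numbers are coefficients of two expansions of a rational function of Hausel--Rodriguez-Villegas type. The remaining diagonal is determined by unipotent characters.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{HRV} Hausel and Rodriguez-Villegas proposed a formula for the mixed Hodge polynomials of twisted $GL_n$ character varieties, and in \cite{HLV} it was extended to punctured surfaces. Its specialization to Poincar\'e polynomials was proved by Mellit (\cite{Mel1}, \cite{Mel2}), building on work of Schiffmann (\cite{Sch}). For other groups $E$-polynomials have been computed (\cite{Cam}, \cite{KNWG}), and Su has proved the $P=W$ conjecture (\cite{Su}). We know of no computation of the mixed Hodge polynomials of generic character varieties for a simple group outside type $A$. Here we treat the first two cases.

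Let $G$ be $Sp_4$ or $G_2$, and let $m$ be $4$ or $6$ respectively. Let $T$ be a maximal torus, $W$ the Weyl group and $V$ its reflection representation. Fix $g\geq1$ and let $\mu:G^{2g}\to G$ be the product of $g$ commutators. Suppose $c\in T$ is regular and does not belong to the derived group of any proper Levi subgroup containing $T$. Then the character variety
\[
M_c=\mu^{-1}(c)/T
\]
is an affine orbifold of dimension $d=(2g-1)\dim G-\dim T$. The groups $H_c^*(M_c)$ extend to a local system on $T$. The \emph{stable part} $H_c^*(M)_{st}$ is the largest subspace on which the monodromy is unipotent. Its associated graded carries a Springer action of $W$ (see Section \ref{sec:strata}). For a graded space $H$ with a weight filtration put
\[
\ch H=\sum_{i,n}(-1)^i z^iw^{i-n}\,[\mathrm{Gr}_nH^i].
\]
We want to compute
\[
\HH=z^{-d}\ch H_c^*(M)_{st}=\sum_{\sigma\in\mathrm{Irr}\,W}\HH_\sigma(z,w)\,\sigma .
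\]
Up to a change of variables, $\sum_\sigma\dim\sigma\cdot\HH_\sigma$ is the mixed Hodge polynomial of the stable part. At $w=1$ it gives the Betti numbers.

Write $q=z^2$, $t=w^2$. For $\epsilon=\pm1$ let
\[
\omega(\epsilon)=\frac{(z-\epsilon w)^{2g}}{(q-\epsilon)(1-\epsilon t)},\qquad
\eta(\epsilon)=\frac{(z^3-w)^{2g}(1+\epsilon q)}{(q^2-1)(q-t)}+\frac{(w^3-z)^{2g}(1+\epsilon t)}{(t^2-1)(t-q)}-\omega(\epsilon).
\]
Define class functions of $\gamma\in W$, with determinants taken on $V$:
\begin{gather*}
\Omega_0=\frac{\det(z-w\gamma)^{2g}}{\det(q-\gamma)\det(1-t\gamma)},\qquad
\Omega_1=\sum_{\alpha>0,\ \gamma\alpha=\pm\alpha}\eta(\gamma|_{\alpha})\,\omega(\gamma|_{\alpha^\perp}),\\
C(q)=\frac{(1-q^2)(1-q^m)}{\det(1-q\gamma)}.
\end{gather*}
Here $\alpha$ runs over positive roots, and $\gamma|_\alpha$, $\gamma|_{\alpha^\perp}$ are the signs by which $\gamma$ acts on $\alpha$ and on the orthogonal line. Finally let
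\[
\Psi(z,w)=\frac{(z^3-w)^{2g}(z^{2m-1}-w)^{2g}}{(q^2-1)(q^m-1)(q-t)(q^{m-1}-t)},
\]
\[
F=\Psi(z,w)\,C(q)+\Psi(w,z)\,C(t)-\Omega_1-\Omega_0=\sum_\sigma F_\sigma\,\sigma.
\]

\begin{thm}\label{thm:main}
Let $n_1=8g-8$, $n_{\sgn}=8g-4$, and $n_\sigma=8g-6$ for all other $\sigma$.
\begin{enumerate}
\item The rational function $v^{-n_\sigma}(\HH_\sigma-F_\sigma)(vz,vw)$ of $v$ is regular at $v=0$ and at $v=\infty$.
\item On the curve $zw=1$ we have
\[
(\HH-F)(\gamma)=\frac{q}{\det(1-q\gamma)}\sum_{\chi}\left(\frac{|G(\FF_q)|}{q^{\dim G/2}\,\chi(1)}\right)^{2g-1}\langle\chi,R_\gamma\rangle .
\]
Here $\chi$ runs over the unipotent characters of $G(\FF_q)$ other than the trivial and Steinberg characters, and $R_\gamma=R_{T_\gamma}(1)$ is the Deligne--Lusztig character.
\end{enumerate}
\end{thm}

This determines $\HH$. By (1), the homogeneous components of $\HH_\sigma$ of degree $>n_\sigma$ are those of the expansion of $F_\sigma$ at $v=\infty$. The components of degree $<n_\sigma$ are those of its expansion at $v=0$. The one remaining component is determined by its restriction to $zw=1$, which is given by (2) and the tables in \cite[Chapter 13]{Car}.

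\begin{example}
Let $G=Sp_4$ and $h_n=(q^{n+1}-t^{n+1})/(q-t)$. For $g=1$ we obtain
\[
\HH_1=3,\qquad \HH_V=h_3-2zw\,h_1+4h_1,\qquad \HH_{\sgn}=h_4-2zw\,h_2+h_2+4qt,
\]
and $\HH_\sigma=h_2-2zw$ for the other two characters. For $g=2$ the component of $\HH_1$ of degree $n_1=8$ is $16h_4+50qt\,h_2+150q^2t^2$.
\end{example}

Alternatively, fix $z,w$ with $zw=1$ and expand the function in (1) into partial fractions. Its poles lie in a finite set independent of $g$, and its principal parts are opposite to those coming from $F_\sigma$. These principal parts and the value at $v=1$ are exponential polynomials in $g$. Hence:

\begin{cor}
The generating series of $\HH_\sigma$ over all genera is a rational function.
\end{cor}

The theorem has two limitations. It concerns groups of rank two only. It also leaves out the summands with non-unipotent monodromy, which are expected to come from endoscopic groups (compare \cite{Yun}); for our $G$ these are of type $A$.

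The proof uses both the Betti and the de Rham descriptions of the moduli space. Purity on the de Rham side shows that a certain dg module is formal. On the Betti side we study convolution of character sheaves, in the spirit of \cite{BGN}, through its action on Whittaker sheaves (compare \cite{BBM}). The key point is that, on the middle family of character sheaves, attaching a handle shifts the total degree in $z,w$ by exactly $8$.

\section{Three modules}\label{sec:modules}
Until the last section we also allow $G=SL_2$. Let $r$ be the rank of $G$, let $d_i$ be the degrees of $W$, and let $\kk=\overline{\mathbb Q}_\ell$. A class of cohomological degree $i$ and weight $n$ is given the \emph{bidegree} $(a,b)=(i,i-n)$ and the \emph{degree} $a+b$. Thus the shift $[1]$ lowers the bidegree by $(1,1)$. Let
\[
A=\kk[x,y]\rtimes W,
\]
where $x$ and $y$ are two copies of $V$, of bidegrees $(2,0)$ and $(0,2)$. For bigraded $A$-modules $N,H$ with $N$ finite-dimensional we write
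\[
\Tor_n(N,H)=(\Tor_n^{\kk[x,y]}(N,H)\otimes\sgn)^W\qquad(0\le n\le 2r).
\]
The Koszul resolution gives
\begin{equation}\label{eq:euler}
\sum_n(-1)^{n-r}\ch\Tor_n(N,H)=(\ch N,\ch H),
\end{equation}
where
\[
(f,f')=\frac1{|W|}\sum_\gamma f(\gamma)f'(\gamma)\det(q-\gamma)\det(1-t\gamma).
\]

Let $C_x$ be the coinvariant algebra of $\kk[x]$, with $y$ acting by zero, and define $C_y$ similarly. For $r=2$ their characters are $C(q)$ and $C(t)$. In this case there is a third module $Q$. It is the quotient of $\kk[x,y]$ by all quadrics in the $W$-stable complement to $x_1y_2-x_2y_1$. It is a Gorenstein algebra with
\[
\ch Q=1+(q+t)V+qt\sgn.
\]
For $W=S_3$ these would be the three Garsia--Haiman modules. Following \cite{BT}, we call an irreducible representation \emph{rigid} if it is not $1$, $V$ or $\sgn$. We call a module \emph{linear} if it is a finite direct sum of copies of $Q$ and of rigid representations placed in degree $2$, on which $x$ and $y$ act by zero.

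\begin{lem}\label{lem:ext}
\begin{enumerate}
\item If $N,N'$ are linear, then $\Ext^n_A(N,N')$ is concentrated in degree $-2n$ and $\Tor_n(N,N')$ in degree $2n+4$.
\item $\Tor_*(C_x,C_x)$ and $\Tor_*(C_y,C_y)$ have dimension $2^{2r}$.
\item A bigraded dg $A$-module whose cohomology is $C_x$, $C_y$ or a linear module is formal.
\end{enumerate}
\end{lem}
\begin{proof}
The dual of $\Tor_n(N,N')$ is $\Ext^n_A(N',N^\vee\otimes\sgn)$. If $N$ is linear, then $N^\vee\otimes\sgn$ becomes linear after raising bidegrees by $(2,2)$. If $N$ is $C_x$ or $C_y$, it is $N$ up to a shift. So it suffices to study $\Ext$. We will use Serre duality between $\Ext^n(N,N')$ and $\Ext^{2r-n}(N',N)$.

(1) For two rigid representations use the Koszul resolution. By duality it remains to treat $N=Q$. The minimal resolution of $Q$ has spaces of generators $F_0,\ldots,F_4$ of dimensions $1,9,16,9,1$ and degrees $0,4,6,8,12$. We have $F_0=1$, $F_4=\sgn$ and $F_3=F_1\otimes\sgn$, while $F_1$ is a sum of trivial and rigid representations. The element $-1\in W$ acts on $F_2$ by $-1$, so $F_2$ contains neither $1$ nor $\sgn$. Hence the only terms of $\Hom_W(F_n,N')$ outside degree $-2n$ occur for $N'=Q$ and $n=1,3$.

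By duality we only need $\Ext^1_A(Q,Q)=0$. A cocycle is a homomorphism $\phi$ from the ideal of $Q$ to $Q$ which sends quadrics to constants. The quadrics in this ideal are spanned by squares $u^2$ of linear forms. For each such $u$ there is a linear form $u'$, independent of $u$, with $uu'$ in the ideal. Then $\phi(u^2)u'=\phi(uu')u$, so $\phi=0$.

(2) By Solomon's theorem $\Ext_A^*(\kk[x],\kk[x])=(\kk[x]\otimes\Lambda^*V)^W$ is an exterior algebra over $\kk[x]^W$. So $\Ext^*_A(C_x,C_x)$ is additively an exterior algebra on $2r$ elements of $\Ext^1$, of bidegrees $-(2d_i,0)$ and $-(2-2d_i,2)$. The case of $C_y$ is symmetric.

(3) The obstructions lie in $\Ext^n$ in bidegree $(1-n,1-n)$, for $n\geq2$. For linear modules these groups vanish by (1). For $C_x$ parity forces $n=3$ and $r=2$. The four bidegrees in (2) add up to $-(4,4)$ and none equals $-(2,2)$, so no three of them add up to $-(2,2)$.
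\end{proof}

\begin{lem}\label{lem:gram}
Let $r=2$. Let $P_i$ run over $Q$ and the rigid representations, the latter placed in degree $2$. Then $C(q)$ and $C(t)$ are orthogonal to each other and to all $\ch P_i$, and
\[
(C(q),C(q))=(q^2-1)(q^m-1)(q-t)(q^{m-1}-t).
\]
The matrix $(\ch P_i,\ch P_j)$ has degrees between $4$ and $12$, and its homogeneous components of degrees $4$ and $12$ are invertible. In particular $C(q)$, $C(t)$ and the $\ch P_i$ form a basis of the class functions over $\mathbb Q(z,w)$.
\end{lem}
\begin{proof}
The first claims follow from
\[
(C(q),f)=(1-q^2)(1-q^m)(f_{\sgn}-tf_V+t^2f_1)
\]
and the symmetric identity. The range of degrees follows from Lemma \ref{lem:ext}(1). The two extreme components are given by $\Hom$ and by $\Ext^4$, which is dual to $\Hom$. They are monomial matrices because $\dim\Hom_A(P_i,P_j)=\delta_{ij}$.
\end{proof}

\section{The commutator sheaf}\label{sec:sheaf}
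Let $B=TU$ be a Borel subgroup and $\Lambda$ the cocharacter lattice. Write $G/G$ and $B/T$ for the quotient stacks by conjugation. For complexes on $G/G$ put
\[
\langle K,X\rangle=R\Gamma_c(G/G,K\otimes X).
\]
Let $*$ be convolution with compact supports. Its unit is the skyscraper sheaf $\delta$ at $1$. Our main object is
\[
K_g=\mu_!\kk[2g\dim G](g\dim G)=K_1*\cdots*K_1.
\]

Let $\ft\to T$ be the universal cover and $\cL$ the $!$-pushforward of the constant sheaf. We pull $\cL$ back to $B$ and define
\[
\cM(K)=R\Gamma_c(B/T,K\otimes\cL)=\langle K,\cS\rangle,
\]
where $\cS$ is the parabolic induction $\Ind\cL$, up to a shift and a twist. This is a dg module over the algebra $\fA$ of derived endomorphisms of $\cS$. By Springer theory and the Mackey formula,
\[
H^*\fA=\kk[x]\rtimes(\Lambda\rtimes W),\qquad \kk[x]=H^*(BT).
\]
Let $\Spr$ be the Springer sheaf on the unipotent cone, perverse of weight $0$. Throughout, the action of $W$ obtained by extension from the regular semisimple locus is twisted by $\sgn$. Thus $\Spr^W=\delta$.

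Now replace $\cL$ by the inverse system of its unipotent quotients. This completes $\fA$ and $\cM(K)$ at the augmentation ideal of $\kk[\Lambda]$. These quotients are algebraic, so the completions can be computed over $\overline\FF_p$ for large $p$. We replace the completions by the direct sums of their Frobenius weight spaces. The logarithms $y$ of the elements of $\Lambda$ have weight $-2$, so that $H^*\fA=A$. Unless we say otherwise, $\fA$ and $\cM(K)$ denote these bigraded versions. Put
\[
\cH=H^*\cM(K_g).
\]

We recall the block decomposition of unipotent character sheaves (\cite{Lus}, \cite{Li}). Call a complex \emph{principal} if it lies in the thick subcategory generated by $\Ind\kk_T$. For our groups, any complex of unipotent character sheaves is canonically the direct sum of a principal complex and of complexes $\mathcal C\otimes V_{\mathcal C}$. Here $\mathcal C$ runs over the cuspidal unipotent character sheaves on $G$, and $V_{\mathcal C}$ is a complex of vector spaces. There are no extensions between different blocks, and $R\Hom(\mathcal C,\mathcal C)=\kk$. For $SL_2$ there are no such $\mathcal C$.

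\begin{lem}\label{lem:pairing}
Let $X$ be principal and suppose $N(X)=H^*\langle\Spr,X\rangle$ is finite-dimensional. Then $N(X)=H^*\cM(X)[2\dim G](\dim G)$, so it is an $A$-module. Suppose $N(X)$ is $C_x$, $C_y$ or linear, and that the pair $(\fA,\cM(K))$ is formal. Then
\[
H^*\langle K,X\rangle\cong\bigoplus_n\Tor_n(N(X),H^*\cM(K))[n-r].
\]
\end{lem}
\begin{proof}
The parabolic restriction of $X$ to $T/T$ has unipotent local systems as cohomology sheaves. So its integral against $\cL$ is its stalk at $1$, shifted by $[-2r](-r)$. This gives the first claim.

By the Koszul complex, $X$ lies in the thick subcategory generated by $\cS$. Therefore
\[
\langle K,X\rangle=R\Hom(\cS,X)\otimes^L_\fA\cM(K).
\]
By adjunction and Braden's theorem \cite{Bra}, $R\Hom(\cS,X)$ is, up to a shift, $R\Gamma(BT,-)$ of the same stalk, while $N(X)$ is given by $R\Gamma_c(BT,-)$. On complexes with finite-dimensional equivariant cohomology these two functors differ by $\sgn$ and a shift, by local duality over $\kk[x]$. The formula now follows from Lemma \ref{lem:ext}(3), up to a shift and a twist independent of $K$ and $X$. These are found by taking $K=\delta$. Then $H^*\cM(K)=H_c^*(BT)\otimes\kk[y]$, and both sides are $N(X)^W$.
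\end{proof}

\section{Strata and formality}\label{sec:strata}
\subsection{Strata}
Let $Y=\mu^{-1}(B)$ and $\tilde Y=Y\times_T\ft$. Before completion, $\cH$ is $H_c^*(\tilde Y/T)$ up to a shift. For a Levi subgroup $L\supset T$ let $Y_L=Y\cap L^{2g}$.

Choose a generic dominant weight $\beta$. It defines a Kempf--Ness stratification (\cite{Kir}) of $G\times^BY\subset G^{2g}\times G/B$, and hence of $Y$. This is the Harder--Narasimhan stratification of filtered local systems of weight $\beta$. There is one stratum $S_L$ for each Levi subgroup $L\supset T$. It is the $B$-saturation of the set of points of $Y\cap P^{2g}$ whose image in $Y_L$ lies in the semistable locus $Y_L^{ss}$. Here $P=LU_P$ is a parabolic subgroup determined by $\beta$ and $L$. The fibre of $S_G/B\to T$ over a generic $c$ is $M_c$.

The map $S_L\to Y_L^{ss}$ is a $T$-equivariant iterated affine bundle. Indeed, on each graded piece $\mathfrak v$ of $\mathfrak u_P$ the condition $\mu\in B$ is an affine linear equation with values in $\mathfrak v/\mathfrak v\cap\mathfrak b$. The cokernel of its linear part is dual to the space of vectors in $\mathfrak v^*\cap\mathfrak b$ which are invariant under the local system. This space vanishes, because the stabilizer of an unstable point lies in its optimal parabolic subgroup. Counting weights, we see that the Euler class of the bundle is
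\[
e_L=\pm\prod_\alpha\alpha^{2g},
\]
the product being over the positive roots outside $L$.

Now choose a pointed curve of genus $g$ over $\mathbb Q$. Let $\fX$ be the algebraic stack of $G$-bundles with a Borel reduction at the point and a logarithmic connection whose residue preserves it. The eigenvalues of the residue define $\lambda:\fX\to\ft$. Choose a generic parabolic weight $\beta'$. We use two known facts.

(a) The Riemann--Hilbert correspondence identifies $\fX$ with $\tilde Y/B$ over the region where $\beta'-\mathrm{Re}\,\lambda$ is strictly dominant. It takes parabolic degrees of weight $\beta'$ to degrees of filtered local systems of weight $\beta'-\mathrm{Re}\,\lambda$ (\cite{Boa}).

(b) Each Harder--Narasimhan stratum of $\fX$ is an iterated affine bundle, in the sense of stacks, over a stack of semistable $L$-connections of fixed degree. The corresponding stack of semistable $\varepsilon$-connections is a $Z(L)^\circ$-gerbe over a quasi-projective orbifold. This orbifold is smooth over the linear space of pairs $(\varepsilon,\lambda)$ allowed by the residue theorem. The scaling action on it has limits at $0$ and a proper fixed locus (see \cite{Sim}, \cite{FZ}, and \cite{HKSZ}, \cite{Su} for parabolic structures). Consequently the compactly supported cohomology of the fibres is pure and forms a constant local system (\cite[Appendix B]{HLV}, \cite{HRV2}).

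By (b), the connecting homomorphisms between the strata of $\fX$ vanish, and $H_c^*(\fX)$ is pure. This purity refers to the algebraic structure of $\fX$, and not to the weights used elsewhere in the paper.

\begin{prop}\label{prop:strata}
The filtration of $\cH$ by dimension of support over $\kk[y]$ has associated graded $\bigoplus_{L\supset T}\cH_L$, and $W$ permutes the summands. Let $L'$ be the derived group of $L$ and $Z$ its connected centre. Let $M'$ be the character variety of $L'$ and $d'$ its dimension. Up to a shift of bidegrees by $(-d'-2g\dim Z,0)$,
\[
\cH_L\cong\bigl(H_c^*(M')_{st}\otimes H_c^*(Z^{2g})\bigr)^{(L'\cap Z)^{2g}}\otimes H_c^*(BZ)\otimes\kk[y_Z]
\]
as a bigraded representation of the stabilizer of $L$ in $W$.
\end{prop}
Here $y_Z$ denotes the variables $y$ coming from $Z$. The case $L=G$ defines the action of $W$ used in the introduction.
\begin{proof}
Let $O\subset\ft$ be bounded, open and convex. After a translation by $\Lambda$ we may assume that on $O$ the weight $\beta'-\mathrm{Re}\,\lambda$ lies in a small cone around $\beta$. By (a), the two stratifications agree over $O$. Each stratum of $\fX$ lies over an affine subspace of $\ft$. By (b), its part over $O$ is either empty or has the same $H_c^*$ as the whole stratum. So the connecting homomorphisms vanish over $O$. Exhausting $\ft$, we see that they vanish for $\tilde Y$.

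We also see that the cohomology of the fibres of $Y_L^{ss}/T$ is locally constant on $T\cap L'$. Let $\cH_L$ be the contribution of $S_L$. Its description as a bigraded space follows from the Thom isomorphism and from $Y_L=(Y_{L'}\times Z^{2g})/(L'\cap Z)^{2g}$. It is finite and free over $\kk[y_Z]$, and its graded dual is finite and free over $H^*(BZ)$.

Suppose $r=2$ and $\dim Z=1$. Consider the tube in $\ft$ on which $\mathrm{Im}\,\lambda$ lies in a small ball around a coroot of $L$. It is convex and $\Lambda$-invariant, meets only $S_G$ and $S_L$, and carries all their cohomology. So $\cH_L$ lifts to a submodule of $\cH/\cH_G$. This proves the first assertion.

Restriction from $Y$ to its $Z$-fixed locus $Y_L$ induces a map from $\cH_L$ to $H_c^*(Y_L^{ss}/T,\cL)$. Under the Thom isomorphism it is multiplication by $e_L$. By the localization theorem for convolution algebras (\cite[\S5.11]{CG}), the dual map is equivariant for the stabilizer of $L$ after inverting $e_L$. Our twist by $\sgn$ accounts here for the Euler class of $B/T\to B/B$. The duals have no $e_L$-torsion, so the map itself is equivariant and surjective. Since $e_L$ is invariant, the Thom isomorphism is equivariant too.
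\end{proof}

\subsection{Formality}
\begin{prop}\label{prop:formal}
The pair $(\fA,\cM(K_g))$ is formal, compatibly with the bigrading.
\end{prop}
\begin{proof}
We first work before completion and describe the pair in terms of connections. The gluing is modelled on \cite{LN} and \cite{Yun}. For a proper subset $J$ of the affine simple roots, let $\fX_J$ be the stack of logarithmic connections with parahoric structure of type $J$. Let $\mathfrak c_J$ be the analytic stack of their germs at the marked point. Then $\fX_\varnothing=\fX$, and analytically
\[
\fX_J=(G^{2g}/G)\times_{G/G}\mathfrak c_J .
\]

By the normal form for logarithmic connections (\cite{Boa}), the monodromy map $\mathfrak c_\varnothing\to(G\times_{T/W}\ft)/G$ is locally the Grothendieck--Springer resolution for the centralizer of a semisimple element. So it is a small resolution, and so is the map from $(B\times_T\ft)/B$. Hence the $!$-pushforward of the constant sheaf from $\mathfrak c_\varnothing$ to $G/G$ is $\cS$, and $\cM(K_g)=R\Gamma_c(\fX)$, both up to shifts.

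The maps $\mathfrak c_\varnothing\to\mathfrak c_J$ and $\fX\to\fX_J$ are pulled back, by the residue, from the Grothendieck--Springer map of the Levi quotient of the parahoric subgroup. Let $\fA_J$ be the derived endomorphism algebra of the corresponding equivariant Grothendieck--Springer sheaf. Its cohomology $\kk[x]\rtimes W_J$ is pure. The $\fA_J$ form a diagram of algebras which maps to $\fA$. The induced action of this diagram on $R\Gamma_c(\fX)$ is defined by algebraic maps over $\mathbb Q$. So a Frobenius element of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on the diagram together with its module. The semistable stacks in (b) fall into finitely many isomorphism classes, so we can choose this element to act on every $H^i$ with eigenvalues of weight $i$.

Mapping spaces between complexes with such an automorphism are discrete. So the diagram together with its module is formal; this is the usual argument that purity implies formality (compare \cite{CH}). The Coxeter complex of $\Lambda\rtimes W$ is contractible. Therefore the homotopy colimit of the algebras $\kk[x]\rtimes W_J$ is $\kk[x]\rtimes(\Lambda\rtimes W)$, and $R\Gamma_c(\fX)$ is a formal module over it. The map from this colimit to $\fA$ sends $x$ and the simple reflections to the elements with the same names, as one checks on the regular semisimple locus. So it is a quasi-isomorphism.

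Thus the pair is formal, and so is its completion. View the completed pair as one algebra of triangular matrices. Formality is equivalent to the vanishing of its Kaledin class in Hochschild cohomology (\cite{Lun}). This class has a representative of weight zero, so a cochain trivializing it can be replaced by its component of weight zero. This gives the bigraded statement.
\end{proof}

\section{Whittaker sheaves}\label{sec:whittaker}
\subsection{Three functors}
In this section we work over $\FF_p$. For sets $I,J$ of simple roots let $P_J$ be the standard parabolic subgroup. Let $\psi_I$ be an Artin--Schreier character of $U$ which is nontrivial exactly on the simple root subgroups in $I$. We consider $(U,\psi_I)$-equivariant complexes on $G/P_J$ in three cases:
\begin{itemize}
\item[$(x)$] $I=\varnothing$ and $P_J=G$;
\item[$(y)$] $I$ consists of all simple roots and $P_J=B$;
\item[$(o)$] $r=2$, $I=\{1\}$ and $J=\{2\}$.
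\end{itemize}
For each $U$-orbit supporting such a sheaf, let $e_i$ be the extension by zero of the one of rank one, normalized to be perverse of weight $0$ on the orbit.

\begin{lem}\label{lem:clean}
The sheaves $e_i$ are clean. Hence every equivariant complex is a direct sum of shifts of the $e_i$.
\end{lem}
\begin{proof}
In cases $(x)$ and $(y)$ only one orbit supports an equivariant sheaf. In case $(o)$ there is one cell $O_i$ in each dimension $0\le i<m$, and we obtain $e_i$ for odd $i$. For these $i$ the closure $\overline O_i$ is $P_1$-stable. All the closures are rationally smooth, since $W$ is dihedral. Pull back the clean Artin--Schreier sheaf from $P_1/B$ to $P_1\times^B\overline O_{i-1}$ and push it forward to $\overline O_i$. Over $\overline O_{i-2}$ the fibre is $P_1/B$, so the stalk vanishes. Elsewhere the map is an isomorphism. So the result is $e_i$. The construction commutes with Verdier duality, so $e_i$ is clean.
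\end{proof}

Complexes $K$ on $G/G$ act on these categories by convolution. Define a matrix of complexes of vector spaces by
\[
K*e_j=\bigoplus_i\Phi_{ij}(K)\otimes e_i .
\]
Then $\Phi(K*K')$ is the matrix product of $\Phi(K)$ and $\Phi(K')$, and $\Phi(\delta)$ is the identity matrix. Choose a point $p_i$ in the $i$-th orbit. Let $f_{ij}$ be the complex on $G$ with stalks $e_j(h^{-1}p_i)\otimes e_i(p_i)^{-1}$, and let $X_{ij}$ be its $!$-pushforward to $G/G$. Then
\[
\Phi_{ij}(K)=R\Gamma_c(G,K\otimes f_{ij})=\langle K,X_{ij}\rangle .
\]
Since $f_{ij}$ is invariant under translations by a Borel subgroup, $X_{ij}$ is a complex of unipotent character sheaves. Let $\iota$ be the inversion of $G$ and put $\check X_{ij}=\iota^*X_{ij}[2\dim G](\dim G)$.

\begin{lem}\label{lem:handle}
We have
\[
K*\check X_{ij}=\bigoplus_k\Phi_{kj}(K)\otimes\check X_{ik},\qquad
\Phi_{ij}(K_1)=\bigoplus_k\Phi_{ik}(\check X_{kj}).
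\]
\end{lem}
\begin{proof}
The first identity holds for $\iota^*f_{ij}$ by the definition of $\Phi$, and convolution with $K$ commutes with averaging over conjugation. For $u\in G$ let $\kappa_u$ be the $!$-pushforward of $\kk$ under $h\mapsto huh^{-1}$. Then $\Phi_{kj}(\kappa_u)$ is the stalk $X_{kj}(u)$. By Lemma \ref{lem:clean} the decomposition
\[
\kappa_u*e_j=\bigoplus_kX_{kj}(u)\otimes e_k
\]
holds in the family over $u\in G$. Translate it by $u^{-1}$, take the stalk at $p_i$ and integrate over $u$. On the left we obtain the action of the commutator $u^{-1}huh^{-1}$. On the right we obtain $\bigoplus_kR\Gamma_c(G,X_{kj}\otimes\iota^*f_{ik})$.
\end{proof}

From now on we write $\Phi^x,X^x$ and $\Phi^y,X^y$ in the first two cases, and keep the notation $\Phi_{ij},X_{ij}$ for case $(o)$. We have
\begin{equation}\label{eq:orth}
\langle X^x,X_{ij}\rangle=0,\qquad\langle X^y,X_{ij}\rangle=0 .
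\end{equation}
Indeed, $X^x$ is constant on $G$, and $R\Gamma_c(e_j)=0$. The complex $X^y$ is an average of conjugates of a sheaf on $G$ which is equivariant on the right for a nondegenerate character of $U$. Each of them acts by zero on all complexes on $G/P_2$, because $G/P_2$ carries no nondegenerate Whittaker sheaves.

\subsection{The Springer sheaf}
By Lemma \ref{lem:pairing}, the cohomology of $\Phi(\Spr)$ is an $A$-module in each of the three cases. We denote these modules by $N^x$, $N^y$ and $N_{ij}$. Their $W$-invariants are given by $\Phi(\delta)$.

\begin{lem}\label{lem:coinv}
We have $N^x\cong C_x$ and $N^y\cong C_y$.
\end{lem}
\begin{proof}
The first module is $H^*(G/B)$. For the second, note that $\Phi^y(\Spr)\otimes^L_{\kk[y]}\kk$ is $\Phi^y(\Ind\kk_T)$ up to a shift. The part of $\Ind\kk_T$ on which a simple reflection $s_i$ acts by $-1$ is induced from the constant sheaf on the Levi subgroup of $P_i$. It is killed by $\Phi^y$, because $G/P_i$ carries no nondegenerate Whittaker sheaves. So $W$ acts trivially on the generators of a minimal free model of $\Phi^y(\Spr)$ over $\kk[y]$. Hence
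\[
\Phi^y(\Spr)\cong\kk[y]\otimes_{\kk[y]^W}\Phi^y(\delta)=C_y .
\]
The elements $x$ act by zero for reasons of bidegree.
\end{proof}

\begin{lem}\label{lem:box}
All bidegrees of $N_{ij}$ are non-negative, and all its degrees are $0$, $2$ or $4$. The parts of degree $0$ and $4$ have dimension at most $\delta_{ij}$.
\end{lem}
\begin{proof}
Let $E_j$ be the pullback of $e_j$ to $G/B$, normalized to be perverse of weight $0$. For a mixed complex on $G/B$, give the bidegree $(a,a-n)$ to a simple constituent of weight $n$ of its $a$-th perverse cohomology. Then $N_{ij}$ records the constituents $E_i$ of $\Spr*E_j$. Let $\Delta_\gamma$ and $\nabla_\gamma$ be the normalized standard and costandard objects of the Hecke category. Stratifying the Springer resolution by relative position to a point of $G/B$, we obtain a filtration of $\Spr*E_j$ with pieces
\begin{equation}\label{eq:pieces}
E_j*\Delta_\gamma*\Delta_{\gamma^{-1}}\qquad(\gamma\in W).
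\end{equation}

For a simple reflection $s$ there are triangles
\[
\Delta_1(\tfrac12)\to\Delta_s\to IC_s,\qquad \Delta_s(\tfrac12)\to\Delta_s*\Delta_s\to IC_s[-1](-\tfrac12).
\]
Let $E$ be a simple perverse sheaf of weight $0$. Either $E*IC_s$ is perverse and pure of weight $0$, or $E*\Delta_s=E[-1](-\frac12)$. In both cases convolution with $\Delta_s$ does not decrease either entry of the bidegree, and convolution with $\Delta_s*\Delta_s$ strictly increases the degree. So the pieces \eqref{eq:pieces} have non-negative bidegrees, and positive degrees if $\gamma\ne1$. By the parity property of intersection complexes on flag varieties, the constituents $E_i$ occur in them with even weights, and hence in even degrees. The piece with $\gamma=1$ is $E_j$.

For the upper bound let $\gamma_0$ be the longest element. We claim that
\begin{equation}\label{eq:twist}
E_j*\Delta_{\gamma_0}\cong E_{m-j}[-1].
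\end{equation}
Let $u_k$, for $0\le k<m$, be the minimal representative of length $k$ of a coset in $\langle s_1\rangle\backslash W$. The standard and costandard Whittaker sheaves on $G/B$ are $D_k=D_0*\Delta_{u_k}$ and $D_k'=D_0*\nabla_{u_k}$. By Lemma \ref{lem:clean} there are triangles
\[
D_{j-1}(\tfrac12)\to D_j\to E_j,\qquad E_j\to D'_j\to D'_{j-1}(-\tfrac12).
\]
We have $\nabla_u*\Delta_{\gamma_0}=\Delta_{u\gamma_0}$ and $D_0*\Delta_{s_1}=D_0(\frac12)$. Hence $D_k'*\Delta_{\gamma_0}=D_{m-1-k}(\frac12)$, and $E_j*\Delta_{\gamma_0}$ is the fibre of a map $D_{m-j-1}(\frac12)\to D_{m-j}$. This map is nonzero, since $\Delta_{\gamma_0}$ is invertible. Such a map is unique up to a scalar, and \eqref{eq:twist} follows.

Since $m$ is even, $\Delta_{\gamma_0}$ commutes with all $\Delta_s$. By \eqref{eq:twist}, the piece \eqref{eq:pieces} equals $E_j[-2]*\nabla_u*\nabla_{u^{-1}}$ with $u=\gamma_0\gamma$. By the dual of the previous estimate it has degrees less than $4$, unless $\gamma=\gamma_0$. In that case it is $E_j[-2]$, of degree $4$.
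\end{proof}

\begin{prop}\label{prop:linear}
The modules $N_{ij}$ are linear. The module $Q$ and every rigid representation occur among their summands.
\end{prop}
\begin{proof}
Let $N=N_{ij}$, with multiplicity spaces $N_\sigma$. Then $N_1$ has dimension $\delta_{ij}$ and bidegree $(0,0)$. By Lemma \ref{lem:box}, $N_V$ lies in degree $2$.

By \eqref{eq:orth} and Lemma \ref{lem:coinv}, the derived tensor products over $A$ of $\Phi_{ij}(\Spr)$ with $C_x\otimes\sgn$ and with $C_y\otimes\sgn$ vanish. Apply Nakayama's lemma over $\kk[x]^W$ and over $\kk[y]^W$. We find that the $\sgn$-isotypic parts of the Koszul complexes of $\Phi_{ij}(\Spr)$ in $y$ and in $x$ are acyclic. Each is computed by a spectral sequence whose first page is
\[
0\to N_1\to N_V\to N_{\sgn}\to0,
\]
with maps given by $y$ and by $x$ respectively. A second differential would land in bidegree $(-1,3)$ or $(3,-1)$, so it vanishes. Thus both sequences are exact.

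It follows that $N_{\sgn}$ lies in degree $4$. If $i\neq j$, all three spaces vanish, and $N$ is a sum of rigid representations of degree $2$. If $i=j$, the images of $N_1$ under $x$ and $y$ are nonzero and have different bidegrees. So $\dim N_V=2$ and $\dim N_{\sgn}=1$, and $N_1$ generates a copy of $Q$. The remaining constituents are rigid and of degree $2$. They are killed by $x$ and $y$, since $V\otimes\rho$ does not contain $\sgn$ for rigid $\rho$. So $N$ is linear.

To see that every rigid $\rho$ occurs, consider the trace of $\gamma$ times the Frobenius of $\FF_q$ on $\bigoplus_iN_{ii}$. It is the trace of a Green function acting on the Whittaker functions on $(G/P_2)(\FF_q)$. Up to a sign and a power of $q$ it equals
\[
\sum_\chi\frac{|G(\FF_q)|\,\langle\chi,R_\gamma\rangle}{|T_\gamma(\FF_q)|\,\chi(1)} .
\]
Here $\chi$ runs over the common constituents of $\Ind_{P_2}^G1$ and $\Ind_U^G\psi_1$. These belong to the principal series, so $\chi(1)$ does not vanish at $q=1$. Thus at $q=1$ the sum vanishes for $\gamma\neq1$ and does not vanish for $\gamma=1$. So the Euler characteristic of $\bigoplus_iN_{ii}$ is a nonzero multiple of the regular representation.
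\end{proof}

\subsection{Attaching a handle}
Call $K$ \emph{homogeneous of degree $n$} if all $\Phi_{ij}(K)$ are concentrated in degree $n$. Degrees add under convolution, and direct summands of homogeneous complexes are homogeneous.

\begin{prop}\label{prop:handle}
For $r=2$ the complex $K_g$ is homogeneous of degree $8g$. For $r=1,2$ the complexes $\Phi^x(K_g)$ and $\Phi^y(K_g)$ have cohomology of dimension $2^{2gr}$, with characters
\[
\prod_i(z^{2d_i-1}-w)^{2g}\qquad\text{and}\qquad\prod_i(w^{2d_i-1}-z)^{2g}.
\]
\end{prop}
\begin{proof}
It is enough to treat $g=1$. By Lemma \ref{lem:handle}, for the first claim we must show that all $\check X_{ij}$ are homogeneous of degree $8$. Let $\Pi_{ij}$ be the principal part of $\check X_{ij}$. Inversion only changes the sign of $y$, so $H^*\cM(\Pi_{ij})\cong N_{ij}$. By Proposition \ref{prop:linear} and Lemmas \ref{lem:ext} and \ref{lem:pairing}, $\Pi_{ij}$ is homogeneous of degree
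\[
(2n+4)-2(n-2)=8.
\]

It remains to treat the cuspidal parts. Let $\phi$ be the principal series character corresponding to $V$. The characteristic functions of cuspidal unipotent character sheaves are multiples of almost characters (\cite{Sho}). The Fourier matrices in \cite[\S13.6]{Car} give two facts. First, $\phi$ has nonzero scalar product with each of these functions. Second, $\phi$ is the only unipotent character with positive scalar product with the almost characters of all $\sigma\neq1,\sgn$.

By the second fact, the eigenvalues of convolution with the Green functions separate $\phi$ from the other unipotent characters. Since $\phi$ occurs in both $\Ind_{P_2}^G1$ and $\Ind_U^G\psi_1$, it lies in the span of the trace functions of the $\check X_{ij}$. So its uniform projection lies in the span of the trace functions of the $\Pi_{ij}$. Hence $\phi$ lies in the span of the trace functions of the complexes $K*\Pi_{ij}$, where $K$ runs over convolutions of isotypic components of $\Spr$. By the first fact, each cuspidal $\mathcal C$ occurs in one of these complexes.

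By Proposition \ref{prop:linear} every such $K$ is homogeneous. So each $\mathcal C$ is homogeneous of some degree. By Lemma \ref{lem:handle}, $K*\Pi_{ij}$ is a summand of
\begin{equation}\label{eq:sum}
\bigoplus_k\Phi_{kj}(K)\otimes\check X_{ik},
\end{equation}
so each $\mathcal C$ occurs in some $\check X_{ik}$. The multiplicity space of $\mathcal C$ in $\check X_{ij}$ is $\Phi_{ij}(\mathcal C')$, up to a shift and a twist independent of $i,j$. Here $\mathcal C'$ is the Verdier dual of $\iota^*\mathcal C$. The map $\mathcal C\mapsto\mathcal C'$ permutes the cuspidal sheaves. So $\Phi(\mathcal C)\ne0$ for all $\mathcal C$, and the $\mathcal C$-parts of all the $\check X_{ij}$ are homogeneous of one degree $n_{\mathcal C}$. Comparing the $\mathcal C$-parts of $K*\Pi_{ij}$ and of \eqref{eq:sum}, we obtain
\[
\deg K+8=\deg K+n_{\mathcal C}.
\]
This proves the first claim.

Since $\Phi(\mathcal C)\neq0$, equation \eqref{eq:orth} shows that $X^x$ and $X^y$ are principal. So Lemmas \ref{lem:handle}, \ref{lem:coinv} and \ref{lem:pairing} give
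\[
H^*\Phi^x(K_1)=\bigoplus_n\Tor_n(C_x,C_x)[n-r],
\]
and the same with $y$ in place of $x$. The dimension is $2^{2r}$ by Lemma \ref{lem:ext}(2). On the other hand, $H^*\Phi^x(K_1)$ is a shift of $H_c^*(G^2)$, which has the stated character. The character of $\Phi^y(K_1)$ follows by exchanging $x$ and $y$.
\end{proof}

\section{Degree bounds and the main result}
\begin{lem}\label{lem:outer}
We have
\[
(\ch C_x,\ch\cH)=\prod_i(z^{2d_i-1}-w)^{2g},\qquad(\ch C_y,\ch\cH)=\prod_i(w^{2d_i-1}-z)^{2g}.
\]
\end{lem}
\begin{proof}
By Proposition \ref{prop:formal} and Lemma \ref{lem:pairing},
\[
H^*\Phi^y(K_g)=\bigoplus_n\Tor_n(C_y,\cH)[n-r].
\]
In view of \eqref{eq:euler} and Proposition \ref{prop:handle}, it suffices to show that only $n=r$ contributes. Let
\[
P=(\cH\otimes^L_{\kk[x]}\kk\otimes\sgn)^W .
\]
By Proposition \ref{prop:strata} this is a complex of $\kk[y]^W$-modules with finitely generated homology. Over the field of fractions only $\cH_T$ contributes. It gives homology of rank $2^{2gr}$ in homological degree $r$. The generators of a minimal free model of $P$ are given by $\Tor_*(C_y,\cH)$, which also has dimension $2^{2gr}$. So the minimal model has zero differential and is concentrated in homological degree $r$. The argument for $C_x$ is the same, applied to the graded dual of $(\cH\otimes^L_{\kk[y]}\kk\otimes\sgn)^W$ over $\kk[x]^W$.
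\end{proof}

\begin{cor}\label{cor:levi}
For $r=2$ we have $\ch\cH=\HH+\Omega_1+\Omega_0$.
\end{cor}
\begin{proof}
First let $G=SL_2$. Then $\ch C_x=1+\epsilon q$ and $\ch C_y=1+\epsilon t$ form an orthogonal basis, with norms $(q^2-1)(q-t)$ and $(t^2-1)(t-q)$. Lemma \ref{lem:outer} gives $\ch\cH=\eta+\omega$. By Proposition \ref{prop:strata} this means that $\HH=\eta$.

The group $\{\pm1\}^{2g}$ acts on $\cH$, and it acts trivially on $\cH_T$. The two free modules in the previous proof agree generically with the contributions of $\cH_T$, so the group acts trivially on them too. Hence the character of the non-invariant part of $\cH$ is orthogonal to a basis, and this part is zero.

Now let $r=2$. The finite groups in Proposition \ref{prop:strata} act trivially by the above. The Levi subgroups with $L'=SL_2$ contribute $\Omega_1$, and $T$ contributes $\Omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
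Expand $\ch\cH$ in the basis of Lemma \ref{lem:gram}. By Lemma \ref{lem:outer} the coefficients of $C(q)$ and $C(t)$ are $\Psi(z,w)$ and $\Psi(w,z)$. By Corollary \ref{cor:levi} we obtain
\[
\HH-F=\sum_jZ_j\ch P_j,\qquad \sum_j(\ch P_i,\ch P_j)Z_j=(\ch P_i,\ch\cH),
\]
for some rational functions $Z_j$.

By Proposition \ref{prop:linear}, each $P_i$ is a summand of some $N_{kl}$, up to a change of bidegree which preserves the degree. By Proposition \ref{prop:formal} and Lemma \ref{lem:pairing}, $\Tor_n(P_i,\cH)[n-2]$ is then a summand of $H^*\Phi_{kl}(K_g)$. By Proposition \ref{prop:handle}, $\Tor_n(P_i,\cH)$ is concentrated in degree $8g+2(n-2)$. Since $0\le n\le4$, the Laurent polynomial $(\ch P_i,\ch\cH)$ has degrees between $8g-4$ and $8g+4$.

Substitute $(vz,vw)$ for $(z,w)$. By Lemma \ref{lem:gram} the inverse of the matrix $(\ch P_i,\ch P_j)$ is $O(v^{-4})$ at $0$ and $O(v^{-12})$ at $\infty$. So $Z_j=O(v^{8g-8})$ at both points. In the modules $P_j$ the representation $1$ occurs in degree $0$, the representation $\sgn$ in degree $4$, and all the others in degree $2$. This proves (1).

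On the curve $zw=1$ the character $\ch$ becomes the weight polynomial, which is computed by traces of Frobenius. The complex $\cM(K_g)\otimes^L_{\kk[y]}\kk$ is $R\Gamma_c(Y/T)[2g\dim G](g\dim G)$, and its character on this curve is $\ch\cH\cdot\det(1-t\gamma)$. On the other hand, Frobenius's formula for the number of points in the fibres of $\mu$ shows that the trace of $\gamma$ times Frobenius on $H_c^*(Y/T)$ is
\[
\sgn(\gamma)\,q^{\dim U}\sum_\chi\left(\frac{|G(\FF_q)|}{\chi(1)}\right)^{2g-1}\langle\chi,R_\gamma\rangle,
\]
where $\chi$ runs over all unipotent characters. Since $\det(1-t\gamma)=\sgn(\gamma)q^{-2}\det(1-q\gamma)$ on the curve, we obtain
\[
\ch\cH(\gamma)=\frac q{\det(1-q\gamma)}\sum_\chi\left(\frac{|G(\FF_q)|}{q^{\dim G/2}\chi(1)}\right)^{2g-1}\langle\chi,R_\gamma\rangle.
\]
The terms of the trivial and Steinberg characters are the restrictions of $\Psi(z,w)C(q)$ and $\Psi(w,z)C(t)$. Subtracting them gives (2).
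\end{proof}

\end{document}
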